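\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\tc}{\mathrm{tc}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mM}{\mathcal{M}}
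\newcommand{\mO}{\mathcal{O}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}

\title[The optimal range for log K-stability of GIT-stable divisors]{The optimal range for log K-stability of GIT-stable divisors on log Fano pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a K-polystable log Fano pair. We determine the largest number $c_1\le 1$ such that, for all $0<c<c_1$ and all effective $D\sim_\bQ-K_X-\Delta$, GIT-(semi/poly)stability of $D$ is equivalent to K-(semi/poly)stability of $(X,\Delta+cD)$. It equals one minus the largest delta invariant of a non-trivial Fano degeneration of $(X,\Delta)$. We then prove the equivalence for every boundary, proportional to $-K_X-\Delta$ or not, which lowers the anticanonical volume by less than an explicit fraction depending on $c_1$ and the dimension. This fraction is optimal. Finally, $c_1$ has a positive lower bound in terms of dimension, volume and coefficients, but none in terms of the dimension alone.
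\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

K-polystable log Fano pairs with fixed invariants are parametrized by a projective good moduli space (see \cite{LXZ22,Xu25}), and this space changes by wall crossing when the coefficients of the boundary vary. Explicit descriptions usually start from the first chamber, where the boundary is small and the K-moduli space is a GIT quotient. For hypersurfaces in projective space this comparison is due to \cite{GMGS21,ADL19}. Zhou \cite[Theorem 1.1]{Zho21} proved it for the system $|-lK_X|$ on any K-polystable Fano variety $X$, provided that $(X,\frac1l\Gamma)$ is log canonical for some member $\Gamma$. His theorem holds for coefficients below an unspecified constant depending on $X$ and $l$. In this paper we find the optimal constant that works for all $l$, and we obtain an optimal bound for non-proportional boundaries as well.

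We need some notation. Let $(X,\Delta)$ be a K-polystable log Fano pair of dimension $n$ and put $L=-K_X-\Delta$. Let $|L|_\bQ$ be the set of effective $\bQ$-divisors $D\sim_\bQ L$. GIT-stability refers to the reductive group $\Aut(X,\Delta)$ and the CM-linearization (Section \ref{sec:git}). Define
\[
c_1(X,\Delta):=1-\sup\{\delta(Y,\Delta_Y)\mid (Y,\Delta_Y)\not\cong(X,\Delta)\text{ is a Fano degeneration of }(X,\Delta)\},
\]
with $\sup\emptyset=0$. When $\Delta=0$, let $\mM^K_{X,l,c}$ be the reduced closure, in the K-moduli stack, of the locus of K-semistable pairs $(X,\frac cl\Gamma)$ with $\Gamma\in|-lK_X|$. Put $\mM^{GIT}_{X,l}=[|-lK_X|^{ss}/\Aut(X)]$. The word ``(semi/poly)stable'' abbreviates three statements, for semistable, polystable and stable objects.

\begin{theorem}\label{thm:A}
Let $(X,\Delta)$ be a K-polystable log Fano pair. Then $c_1=c_1(X,\Delta)$ is a rational number in $(0,1]$, and the following hold for rational $c\in(0,1)$.
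\begin{enumerate}
\item If $c<c_1$, then $D\in|L|_\bQ$ is GIT-(semi/poly)stable if and only if $(X,\Delta+cD)$ is K-(semi/poly)stable. For semistability this also holds when $c=c_1$.
\item If $c_1<1$, there is a GIT-polystable $D\in|L|_\bQ$ such that $(X,\Delta+cD)$ is not K-polystable for $c=c_1$, and is not K-semistable for any $c>c_1$.
\item If $\Delta=0$ and $c<c_1$, then $\mM^K_{X,l,c}\cong\mM^{GIT}_{X,l}$ for every $l\geq1$. Hence their good moduli spaces are isomorphic.
\end{enumerate}
\end{theorem}

Thus $c_1$ works for every $l$, with no log canonicity hypothesis, and it is the best constant for every sufficiently divisible $l$. For other $l$ the first wall may come later. For instance, \cite[Theorem 1.3]{ADL19} gives $c_1(\bP^2)=\frac12$, while the first wall for odd $l\geq3$ is $\frac{l}{2l-1}$.

The same constant controls all boundaries. Let $B\neq0$ be an effective $\bQ$-divisor with $L-B$ ample, and put
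\[
\eta(B):=1-\frac{(L-B)^n}{L^n}\in(0,1),\qquad \psi_n(\eta):=\frac{n\eta\,(1-\eta^{1/n})}{1-\eta}.
\]
The number $\psi_n(\eta)$ is the harmonic mean of $\eta^{1/n},\eta^{2/n},\dots,\eta$. So it increases from $0$ to $1$, and $\psi_n(\eta)\le\min\{n\eta,\sqrt\eta\}$.

\begin{theorem}\label{thm:B}
Let $(X,\Delta)$ and $B$ be as above.
\begin{enumerate}
\item If $\psi_n(\eta(B))<c_1(X,\Delta)$, then $B$ is GIT-(semi/poly)stable if and only if $(X,\Delta+B)$ is a K-(semi/poly)stable log Fano pair. For semistability this also holds when $\psi_n(\eta(B))=c_1(X,\Delta)$.
\item The function $\psi_n$ is optimal. Given $n\geq2$, a rational $c\in(0,1)$ and $\eta_0\in(0,1)$ with $\psi_n(\eta_0)>c$, there are an $n$-dimensional K-stable pair with $c_1(X,\Delta)=c$ and a GIT-stable $B$ with $\eta(B)<\eta_0$ such that $(X,\Delta+B)$ is log Fano but not K-semistable.
\end{enumerate}
\end{theorem}

In particular, the condition $\eta(B)<c_1(X,\Delta)^2$ suffices in every dimension. One might hope for a constant that depends only on $n$, or only on $n$ and $l$. Our last result shows that there is none.

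\begin{theorem}\label{thm:C}
\begin{enumerate}
\item The number $c_1(X,\Delta)$ has a positive lower bound depending only on $n$, on $L^n$, and on an integer $N\geq1$ such that $N\Delta$ is integral.
\item For all integers $n\geq2$ and $a\geq3$, there are a K-polystable Fano variety $X$ of dimension $n$ and a GIT-semistable $D\in|-K_X|$ such that $(X,cD)$ is not K-semistable for $\frac1{3a+1}<c<1$.
\end{enumerate}
\end{theorem}

Zhou's theorem has been extended in several ways. Si, Zhang and Zhou \cite[Theorem 1.1]{SZZ23} treat several proportional divisors. Liu and Zhou \cite{LZ24} treat a fixed non-proportional linear system on a $\bQ$-factorial terminal Fano variety. Both works assume that some pair in the family is K-semistable. Abban and Hattori \cite[Theorem 8.9]{AH26} allow a proportional linear system in place of the divisor, and their statement has no log canonicity hypothesis. In all these results $\Delta=0$, the divisor classes are fixed in advance, and the coefficient is only required to be sufficiently small.

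The link between small coefficients and the delta invariants of degenerations comes from \cite[Section 3]{Zho21}. To prove Theorem \ref{thm:A} we combine it with optimal destabilization \cite{BLZ22,LXZ22}, which takes the place of the moduli continuity method. The key ingredient for Theorem \ref{thm:B} is Proposition \ref{prop:dom}. It says that, along a given valuation, a GIT-semistable $B$ destabilizes no more than $\psi_n(\eta(B))D$ does for a suitable GIT-semistable $D\in|L|_\bQ$. We find $D$ by a minimax argument over the one-parameter subgroups of $\Aut(X,\Delta)$.

\section{Preliminaries}

We work over $\bC$, and boundaries have rational coefficients. Log Fano pairs are klt and of positive dimension. A pair that is not klt is never K-semistable. We refer to \cite{Xu25} for test configurations and K-moduli stacks.

\subsection{K-stability and the valuative criterion}

Let $(X,\Delta)$ be a log Fano pair of dimension $n$ and $L=-K_X-\Delta$. For an ample $\bQ$-divisor $H$ and a prime divisor $E$ over $X$, put
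\[
S_H(E)=\frac1{H^n}\int_0^\infty\vol(H-tE)\,dt,\qquad T_H(E)=\sup_{D\in|H|_\bQ}\ord_E(D).
\]
We extend these functions and the log discrepancy $A_{X,\Delta}$ homogeneously to the valuations $v=q\ord_E$ with $q\in\bQ_{\geq0}$. Such a $v$ is called divisorial if $q>0$. We have $\frac{n+1}nS_H\le T_H\le(n+1)S_H$. Put
\[
\beta_{X,\Delta}=A_{X,\Delta}-S_L,\qquad \delta(X,\Delta)=\inf_E\frac{A_{X,\Delta}(E)}{S_L(E)}.
\]

A basis $(s_j)$ of a space of sections is \emph{compatible} with $v$ if $v(\sum a_js_j)=\min\{v(s_j)\mid a_j\ne0\}$ for all scalars $a_j$. Any two valuations have a common compatible basis \cite[Lemma 3.1]{AZ22}. For compatible bases of $H^0(X,mH)$, the mean of the numbers $v(s_j)/m$ tends to $S_H(v)$ \cite{BJ20}.

A \emph{$\bQ$-complement} is a divisor $\Gamma\in|L|_\bQ$ such that $(X,\Delta+\Gamma)$ is lc. Its \emph{lc places} are the $E$ with $A_{X,\Delta+\Gamma}(E)=0$. We use the following results.

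\begin{theorem}\label{thm:facts}
Let $(X,\Delta)$ be a log Fano pair and $\delta=\delta(X,\Delta)$.
\begin{enumerate}
\item \cite{Fuj19,Li17,BX19} The pair is K-semistable if and only if $\delta\geq1$. It is K-stable if and only if $\beta_{X,\Delta}(E)>0$ for all $E$, and then $\Aut(X,\Delta)$ is finite.
\item \cite[Theorem 1.2]{LXZ22}, \cite{BLZ22,BLX22} If $\delta\le1$, then $\delta$ is rational and is computed by some $E$. Every such $E$ is an lc place of a $\bQ$-complement, and induces a special test configuration whose central fiber has delta invariant $\delta$.
\item \cite{LWX21,BX19} Suppose $\delta\geq1$. Up to scaling, the divisorial valuations with $\beta_{X,\Delta}=0$ are those of the non-trivial special test configurations with K-semistable central fiber. The pair is K-polystable if and only if all these central fibers are isomorphic to $(X,\Delta)$, if and only if all these test configurations are products.
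\item \cite[Appendix A]{BLX22} If $E$ is an lc place of a $\bQ$-complement and $rL$ is Cartier, then the graded ring $\gr_{\ord_E}\bigoplus_{m\in r\bN}H^0(X,mL)$ is finitely generated.
\item \cite[Theorem 1.8]{LXZ22} If $\delta<1$, there is $D\in|L|_\bQ$ such that $(X,\Delta+cD)$ is K-semistable for $c=1-\delta$ and K-stable for $1-\delta<c<1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:families}
\begin{enumerate}
\item \cite{BLX22} K-semistability is open in $\bQ$-Gorenstein families of log Fano pairs.
\item \cite{Jia20,BLX22}, \cite[Chapter 7]{Xu25} Fix $n,N,V$ and $\delta_0>0$. The $n$-dimensional log Fano pairs with $N\Delta$ integral, volume $V$ and $\delta\geq\delta_0$ are bounded, and $\min\{\delta,1\}$ takes finitely many values on them.
\item \cite[Theorem 1.1]{BX19} Consider two $\bQ$-Gorenstein families of log Fano pairs over a smooth pointed curve $0\in C$. If one central fiber is K-stable and the other is K-semistable, then every isomorphism between the families over $C\setminus0$ extends over $C$.
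\end{enumerate}
\end{theorem}

\subsection{GIT-weights}\label{sec:git}

From here to the end of Section \ref{sec:nonprop}, $(X,\Delta)$ is K-polystable. The group $G=\Aut^0(X,\Delta)$ is then reductive \cite{ABHLX20}. Passing to the identity component does not affect GIT-stability, so we work with $G$. We abbreviate $A_{X,\Delta}$, $S_L$, $T_L$, $\beta_{X,\Delta}$ to $A$, $S$, $T$, $\beta$.

For $B\geq0$ with $L-B$ ample, and for $D\in|L|_\bQ$, put
\[
\Theta_B(v)=v(B)+S_{L-B}(v)-S(v),\qquad\Theta_D(v)=v(D)-S(v).
\]
Then $\Theta_{cD}=c\,\Theta_D$ for $0<c<1$, and
\begin{equation}\label{eq:beta}
\beta_B:=A_{X,\Delta+B}-S_{L-B}=\beta-\Theta_B .
\end{equation}

A one-parameter subgroup $\lambda$ of $G$ defines a product test configuration. Its valuation is $v_\lambda(f)=\ord_{t=0}\lambda(t)^*f$, and $\beta(v_\lambda)=0$. For a non-zero rational section $s$ of a $G$-linearized line bundle $M$, put $\wt_\lambda(s)=\ord_{t=0}\lambda(t)^*s$. The difference $\kappa_\lambda(M)=v_\lambda(s)-\wt_\lambda(s)$ does not depend on $s$. It is additive in $M$, so it extends to linearized $\bQ$-line bundles.

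Let $H$ be an ample $\bQ$-line bundle, and linearize a multiple of it. Let $\chi_m$ be the character by which $G$ acts on $\det H^0(X,mH)$ by pull-back. It is a polynomial of degree at most $n+1$ in large divisible $m$. Hence $\chi_m/(m\,h^0(mH))$ tends to a rational character $\chi$, and a basis of $\lambda$-eigenvectors shows that $S_H(v_\lambda)=\kappa_\lambda(H)+\langle\chi,\lambda\rangle$. After a twist we obtain a unique $\bQ$-linearization with
\[
\kappa_\lambda(H)=S_H(v_\lambda)\quad\text{for all }\lambda .
\]
We give $L$ and $L-B$ these linearizations, and we give $\mO_X(B)=L\otimes(L-B)^{-1}$ the induced one.

\begin{definition}
Let $s$ be a section defining $mB$, with $m$ sufficiently divisible. We call $B$ GIT-semistable if $0\notin\overline{G\cdot s}$, GIT-polystable if $G\cdot s$ is closed, and GIT-stable if $G\cdot s$ is closed and $s$ has finite stabilizer. For $D\in|L|_\bQ$ we use the same definition with the linearization of $L$.
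\end{definition}

These notions do not depend on $m$, and they are the same for $D$ and $cD$. The Hilbert--Mumford weight $\mu(B,\lambda)=-\frac1m\wt_\lambda(s)$ equals $\kappa_\lambda(\mO_X(B))-v_\lambda(B)$. Therefore
\begin{equation}\label{eq:mu}
\mu(B,\lambda)=-\Theta_B(v_\lambda)=\beta_B(v_\lambda),\qquad \mu(D,\lambda)=-\Theta_D(v_\lambda).
\end{equation}
So $\mu(B,\lambda)$ is the generalized Futaki invariant of the test configuration of $(X,\Delta+B)$ given by $\lambda$. Our linearization is thus a positive multiple of the CM-linearization, which is the one used in \cite{Zho21}.

Part (1) of the next lemma is the standard direction of the comparison.

\begin{lemma}\label{lem:git}
Let $B\geq0$ with $L-B$ ample.
\begin{enumerate}
\item If $(X,\Delta+B)$ is K-(semi/poly)stable, then $B$ is GIT-(semi/poly)stable.
\item Suppose that $(X,\Delta+B)$ is K-semistable, and that $\beta_B(E)=0$ implies $\beta(E)=0$. If $B$ is GIT-polystable (resp.\ GIT-stable), then $(X,\Delta+B)$ is K-polystable (resp.\ K-stable).
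\end{enumerate}
\end{lemma}

\begin{proof}
In both parts $(X,\Delta+B)$ is K-semistable. By \eqref{eq:mu} and the Hilbert--Mumford criterion, $B$ is GIT-semistable. Let $\Lambda$ be the set of non-trivial $\lambda$ with $\mu(B,\lambda)=0$, and put $B_\lambda=\lim_{t\to0}\lambda(t)^*B$. By \cite{MFK94,Kem78}, $B$ is GIT-stable if and only if $\Lambda=\emptyset$. It is GIT-polystable if and only if $B_\lambda\in G\cdot B$ for all $\lambda\in\Lambda$.

For $\lambda\in\Lambda$ we have $\beta_B(v_\lambda)=0$, and the corresponding central fiber is $(X,\Delta+B_\lambda)$. We claim that it is isomorphic to $(X,\Delta+B)$ exactly when $B_\lambda\in G\cdot B$. A connected group preserving a divisor preserves each of its components. So for any $B'\geq0$, the group $\Aut^0(X,\Delta+B')$ is the identity component of the stabilizer of $B'$ in $G$. If $B_\lambda\notin G\cdot B$, then $B_\lambda$ lies in the boundary of the orbit and has a stabilizer of larger dimension. This proves the claim, and (1) follows from Theorem \ref{thm:facts}(1),(3).

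In (2), apply Theorem \ref{thm:facts}(3) to $(X,\Delta)$. It shows that every divisorial $v$ with $\beta_B(v)=0$ is a multiple of some $v_\lambda$, and $\lambda\in\Lambda$ by \eqref{eq:mu}. Now (2) follows from the claim and Theorem \ref{thm:facts}(1),(3).
\end{proof}

\section{Fano degenerations of a log Fano pair}

\begin{definition}
A log Fano pair $(Y,\Delta_Y)$ is a \emph{Fano degeneration} of $(X,\Delta)$ if it is the central fiber of a $\bQ$-Gorenstein family of log Fano pairs $(\mY,\Delta_\mY)\to C$ over a smooth pointed curve, all of whose other fibers are isomorphic to $(X,\Delta)$.
\end{definition}

Such a family becomes trivial over $C\setminus0$ after a finite base change and shrinking $C$, because the relevant Isom scheme is of finite type and surjects onto $C\setminus0$. The following lemma is the version for pairs of the results of \cite[Section 3]{Zho21}.

\begin{lemma}\label{lem:gap}
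A K-semistable Fano degeneration of $(X,\Delta)$ is isomorphic to $(X,\Delta)$. The number $c_1=c_1(X,\Delta)$ is rational, and it has a positive lower bound depending only on $n$, $L^n$ and an $N$ with $N\Delta$ integral. If $c_1<1$, then some Fano degeneration has delta invariant $1-c_1$.
\end{lemma}

\begin{proof}
A K-semistable degeneration gives a morphism from $C$ to the K-moduli stack which sends $C\setminus0$ to the point $[(X,\Delta)]$. This point is closed, since $(X,\Delta)$ is K-polystable \cite{LWX21,ABHLX20,Xu25}. So $0$ has the same image.

Hence all the delta invariants in the definition of $c_1$ lie in $(0,1)$. Every Fano degeneration has dimension $n$ and volume $L^n$, and $N\Delta_Y$ is integral. By Theorem \ref{thm:families}(2), for each $\delta_0>0$ the values in $[\delta_0,1)$ belong to a finite set depending only on $n,N,L^n,\delta_0$. They are rational by Theorem \ref{thm:facts}(2). Thus the supremum is attained and rational unless the set is empty. Taking $\delta_0=\frac12$ gives the lower bound.
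\end{proof}

This proves Theorem \ref{thm:C}(1).

\begin{lemma}\label{lem:forget}
Let $0<c<1$, and let $(\mY,\Delta_\mY+c\mD)\to C$ be a $\bQ$-Gorenstein family of log Fano pairs over a smooth pointed curve, with $\Delta_\mY,\mD\geq0$. Suppose that over $C\setminus0$ the fibers of $(\mY,\Delta_\mY)$ are isomorphic to $(X,\Delta)$ and $\mD\sim_\bQ-K_{\mY/C}-\Delta_\mY$. Then the central fiber $(Y,\Delta_Y)$ is a Fano degeneration of $(X,\Delta)$, and
\[
\delta(Y,\Delta_Y)\geq(1-c)\,\delta(Y,\Delta_Y+c\mD_0).
\]
\end{lemma}

\begin{proof}
The central fiber is integral, so $\mD\sim_{\bQ,C}-K_{\mY/C}-\Delta_\mY$ on all of $\mY$. Hence
\[
-K_{\mY/C}-\Delta_\mY-c\mD\sim_{\bQ,C}(1-c)(-K_{\mY/C}-\Delta_\mY),
\]
and $-K_{\mY/C}-\Delta_\mY$ is $\bQ$-Cartier and relatively ample. Removing $c\mD_0$ from the boundary does not decrease log discrepancies, and it divides the $S$-invariants by $1-c$. Both assertions follow.
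\end{proof}

\section{Proof of the main result}

We write $c_1=c_1(X,\Delta)$.

\begin{proposition}\label{prop:ss}
If $D\in|L|_\bQ$ is GIT-semistable, then $\beta(v)\geq c_1\Theta_D(v)$ for every divisorial valuation $v$.
\end{proposition}

\begin{proof}
For real $t\geq0$ put
\[
f(t)=\inf_v\frac{A(v)-t\,v(D)}{S(v)}.
\]
We must show that $f(c_1)\geq1-c_1$. The function $f$ is continuous because $0\le v(D)\le(n+1)S(v)$, and $f(0)\geq1$.

Suppose that $f(c_1)<1-c_1$. Let $t_0<c_1$ be the largest $t\in[0,c_1]$ with $f(t)\geq1-t$. For a rational $t$ slightly larger than $t_0$ we have
\[
1-c_1<f(t)<1-t.
\]
Since $f(t)>0$, the pair $(X,\Delta+tD)$ is log Fano. Its delta invariant is $f(t)/(1-t)<1$. By Theorem \ref{thm:facts}(2), there is $v$ with $\beta_{tD}(v)<0$ which induces a special test configuration $(\mX,\Delta_\tc+t\mD)$ whose central fiber has delta invariant $f(t)/(1-t)$.

By Lemma \ref{lem:forget}, $(\mX,\Delta_\tc)$ is a special test configuration of $(X,\Delta)$, and its central fiber has delta invariant at least $f(t)>1-c_1$. By the definition of $c_1$, this central fiber is isomorphic to $(X,\Delta)$. By Theorem \ref{thm:facts}(3), $(\mX,\Delta_\tc)$ is a product, so $v$ is a positive multiple of some $v_\lambda$. Then \eqref{eq:mu} gives $t\mu(D,\lambda)=\beta_{tD}(v_\lambda)<0$. This contradicts the GIT-semistability of $D$.
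\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(1)]
By Lemma \ref{lem:gap}, $c_1\in(0,1]\cap\bQ$. One direction is Lemma \ref{lem:git}(1). Conversely, let $D$ be GIT-semistable. By \eqref{eq:beta} and Proposition \ref{prop:ss},
\[
\beta_{cD}=\beta-c\,\Theta_D\geq(1-c/c_1)\,\beta .
\]
So $(X,\Delta+cD)$ is klt and K-semistable for $c\le c_1$. If $c<c_1$, then $\beta_{cD}(E)=0$ forces $\beta(E)=0$, and Lemma \ref{lem:git}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
By Lemma \ref{lem:gap}, there is a Fano degeneration $(Y,\Delta_Y)$ with delta invariant $1-c_1$, given by a family $(\mY,\Delta_\mY)\to C$. By Theorem \ref{thm:facts}(5), there is $D_Y\in|-K_Y-\Delta_Y|_\bQ$ such that $(Y,\Delta_Y+cD_Y)$ is K-semistable for $c=c_1$ and K-stable for $c_1<c<1$.

Take $l$ sufficiently divisible. By Serre vanishing, after shrinking $C$ the divisor $lD_Y$ extends to a relative Cartier divisor $l\mD\in|-l(K_{\mY/C}+\Delta_\mY)|$. By openness we may assume that all fibers of $(\mY,\Delta_\mY+c_1\mD)$ are K-semistable. After a base change, trivialize $(\mY,\Delta_\mY)$ over $C\setminus0$. Then $l\mD$ gives a morphism $C\setminus0\to|lL|$, whose image lies in $|lL|^{ss}$ by Lemma \ref{lem:git}(1).

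We now use semistable reduction in GIT \cite[Lemma 5.3]{Mum77}. After another base change and shrinking, and after changing the trivialization by a morphism $C\setminus0\to G$, this map extends to $C\to|lL|^{ss}$. Let $l\mD'\subset X\times C$ be the resulting family. Its central fiber gives a GIT-semistable divisor $D'=\mD'_0$.

Suppose that $(X,\Delta+cD')$ is K-semistable for some $c\in(c_1,1)$. Near $0$, Theorem \ref{thm:families}(3) applies to the families $(\mY,\Delta_\mY+c\mD)$ and $(X\times C,\Delta\times C+c\mD')$. So the trivialization extends to an isomorphism $\mY\cong X\times C$. It takes $\Delta_\mY$ to $\Delta\times C$, because it does so over $C\setminus0$. Hence $(Y,\Delta_Y)\cong(X,\Delta)$, a contradiction.

Let $D$ be a GIT-polystable divisor in the orbit closure of $D'$. By openness, $(X,\Delta+cD)$ is not K-semistable for any $c>c_1$ either.

Finally, suppose that $(X,\Delta+c_1D)$ is K-polystable. Its connected automorphism group is contained in $G$. With respect to this pair, the divisor $(1-c_1)D$ has weights $(1-c_1)\mu(D,\lambda)\geq0$ by \eqref{eq:mu}, so it is GIT-semistable. Part (1), applied to $(X,\Delta+c_1D)$, shows that $(X,\Delta+cD)$ is K-semistable for $c$ slightly larger than $c_1$. This contradicts the previous paragraph.
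\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(3)]
By part (1), the universal divisor over $|-lK_X|^{ss}$ defines a morphism $\Phi\colon\mM^{GIT}_{X,l}\to\mM^K_{X,l,c}$ with dense image. We construct its inverse.

Every $\bC$-point $(Y,\frac cl\Gamma)$ of $\mM^K_{X,l,c}$ is the central fiber of a family over a smooth pointed curve which, away from $0$, is pulled back from $|-lK_X|^{ss}$. By Lemma \ref{lem:forget}, $Y$ is a Fano degeneration with $\delta(Y)\geq1-c>1-c_1$. So $Y\cong X$. The linear equivalence of the boundary with $-lK$ extends across the integral central fiber, so $\Gamma\in|-lK_Y|$. By part (1), $\Gamma$ is GIT-semistable.

Now let $(\mY,\frac cl\mG)\to U$ be a family in $\mM^K_{X,l,c}$ over a reduced scheme of finite type. Locally on $U$, a sufficiently divisible multiple of $-K_{\mY/U}-\frac cl\mG$ gives a map from $U$ to a Hilbert scheme. All closed points go to the orbit of $[X]$ under the projective linear group. As $U$ is reduced, the map factors through this orbit. Hence $I=\operatorname{Isom}_U(X\times U,\mY)$ is an $\Aut(X)$-torsor over $U$.

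The pull-back of $\mG$ to $X\times I$ has fibers in $|-lK_X|^{ss}$. We check that the resulting equivariant map $I\to|-lK_X|^{ss}$ is a morphism near a given point $u$. Take a general complete intersection curve $Z$ of high degree in the smooth locus of $X$. Restriction to $Z$ embeds $|-lK_X|$ as a closed subvariety of a symmetric power of $Z$. The family $\mG$ is Cartier outside a set of codimension at least two in each fiber, so it is Cartier along $Z\times\{u\}$. Near $u$ it therefore defines a morphism from $I$ to that symmetric power. Since $I$ is reduced, this morphism factors through $|-lK_X|$.

We obtain a morphism $U\to\mM^{GIT}_{X,l}$, functorially in $U$. A family of divisors over a reduced base is determined by its fibers, so this construction is inverse to $\Phi$ over reduced schemes. Both stacks have presentations by smooth groupoids of reduced schemes. Hence $\Phi$ is an isomorphism.
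\end{proof}

\begin{remark}\label{rem:stable}
If $(X,\Delta)$ is K-stable, then $G$ is trivial and every divisor is GIT-stable. The pairs $(X,\Delta+cD)$ are K-semistable for all $D\in|L|_\bQ$ exactly when $\beta\geq c(T-S)$. So Theorem \ref{thm:A} gives
\[
c_1(X,\Delta)=\min\Big\{1,\ \inf_E\frac{\beta(E)}{T(E)-S(E)}\Big\}.
\]
The infimum is the best constant in Fujita's valuative criterion for uniform K-stability \cite{Fuj19}. It is therefore rational whenever it is at most $1$.
\end{remark}

\section{Non-proportional boundaries}\label{sec:nonprop}

Fix an effective $B\ne0$ with $L-B$ ample, and write $\eta=\eta(B)$ and $\psi=\psi_n(\eta)$. Take $r$ with $rL$ and $rB$ Cartier, and put $R=\bigoplus_{m\in r\bN}R_m$, where $R_m=H^0(X,mL)$.

Let $v=\ord_E$ be such that $\gr_vR$ is finitely generated. Choose sections $\sigma_i\in R_{m_i}$ of positive degree, $1\le i\le k$, whose initial forms $\ini_v(\sigma_i)$ generate $\gr_vR$. Put $D_i=\frac1{m_i}\operatorname{div}(\sigma_i)\in|L|_\bQ$.

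The next lemma compares $v$ with a second valuation. The device of studying two filtrations through the filtration that one induces on the graded ring of the other is well known; see for example \cite{BLXZ23}.

\begin{lemma}\label{lem:two}
Let $w$ be a divisorial or trivial valuation, and put $J(w)=\max_i\big(\Theta_{D_i}(v)-\Theta_{D_i}(w)\big)$. Then $J(w)\geq0$ and
\[
\Theta_B(v)-\Theta_B(w)\le\psi\,J(w).
\]
\end{lemma}

\begin{proof}
Put $\tau=\max_i(v(D_i)-w(D_i))$, so that $J(w)=\tau+S(w)-S(v)$. For $m>0$ and $0\ne s\in R_m$ put
\[
y(s)=\tau+\frac{w(s)-v(s)}m .
\]
By subtracting initial forms repeatedly, we can write $s$ as a linear combination of monomials $M\in R_m$ in the $\sigma_i$ with $v(M)\geq v(s)$. Each of them satisfies $w(M)\geq v(M)-m\tau$. Hence $y(s)\geq0$.

\emph{Step 1: the distribution of $y$.} Choose a basis $s_1,\dots,s_{N_m}$ of $R_m$ compatible with both $v$ and $w$. Order it so that the numbers $y_j=y(s_j)$ are non-decreasing. Their mean tends to $J(w)$ as $m\to\infty$. In particular $J(w)\geq0$.

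The ring $\gr_vR$ is a finitely generated domain with the same Hilbert function as $R$. In sufficiently divisible degrees it is therefore the section ring of a polarized integral projective scheme of dimension $n$. Let $\mF^t\gr_vR_m$ be the span of the elements $\ini_v(s)$ with $m\,y(s)\geq t$. This filtration is multiplicative and linearly bounded. For any $s$, the form $\ini_v(s)$ is a combination of forms $\ini_v(s_j)$ with $v(s_j)=v(s)$ and $w(s_j)\geq w(s)$. So the jumping numbers of $\mF$ in degree $m$ are the numbers $my_j$.

By \cite[Theorem 1.11]{BC11}, the empirical measures of the $y_j$ converge to the distribution of a bounded concave function $g\geq0$ on the interior of a convex body $P\subset\bR^n$, with respect to normalized Lebesgue measure. For $0<x<1$ put
\[
\phi(x)=\sup\{t\mid\vol\{g\geq t\}\geq x^n\vol P\}.
\]
Then $\phi$ is non-negative and non-increasing, and it is concave by the Brunn--Minkowski inequality. The limit measure is the distribution of $\phi$ with respect to $d(x^n)$. In particular $\int_0^1\phi\,d(x^n)=J(w)$.

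\emph{Step 2: the smallest values of $y$.} Put $\rho=\eta^{1/n}$. Since $\phi$ is concave and non-negative, $\phi(x)/(1-x)$ is non-decreasing. Hence
\begin{align*}
\int_\rho^1\phi\,d(x^n)&\geq\frac{\int_\rho^1(1-x)\,d(x^n)}{\int_0^1(1-x)\,d(x^n)}\,J(w)\\
&=\big(1-(n+1)\eta+n\eta\rho\big)J(w)=(1-\eta)(1-\psi)J(w).
\end{align*}
Put $N'_m=h^0(X,m(L-B))$. Then $N_m'/N_m\to1-\eta$, and we obtain
\begin{equation}\label{eq:low}
\lim_{m\to\infty}\frac1{N_m'}\sum_{j=1}^{N_m'}y_j=\frac1{1-\eta}\int_\rho^1\phi\,d(x^n)\geq(1-\psi)J(w).
\end{equation}

\emph{Step 3: sections vanishing along $B$.} Let $W_m\subset R_m$ be the image of $H^0(X,m(L-B))$ under multiplication by the section defining $mB$. Choose a basis $s'_1,\dots,s'_{N'_m}$ of $W_m$ compatible with $v$ and $w$, ordered so that the numbers $y_j'=y(s_j')$ are non-decreasing. The mean of the $v(s'_j)/m$ tends to $v(B)+S_{L-B}(v)=S(v)+\Theta_B(v)$, and likewise for $w$. So the mean of the $y'_j$ tends to
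\[
J(w)+\Theta_B(w)-\Theta_B(v).
\]
By compatibility, $y\le y_j'$ on the span of $s_1',\dots,s_j'$, and $y\geq y_j$ on the span of $s_j,\dots,s_{N_m}$. For dimension reasons these two spans share a non-zero vector. Thus $y_j'\geq y_j$ for all $j\le N'_m$. Together with \eqref{eq:low}, this gives
\[
J(w)+\Theta_B(w)-\Theta_B(v)\geq(1-\psi)J(w),
\]
which is the desired inequality.
\end{proof}

We now optimize over the valuations $w$ that come from $G$. The argument is the usual proof of a minimax theorem by a separating hyperplane. It rests on the convexity of Hilbert--Mumford weights, as in \cite{MFK94,Kem78}.

\begin{proposition}\label{prop:dom}
Suppose that $B$ is GIT-semistable and $\gr_vR$ is finitely generated. Then there is a GIT-semistable $D\in|L|_\bQ$ with $\Theta_B(v)\le\psi\,\Theta_D(v)$.
\end{proposition}

\begin{proof}
Let $\xi=q\lambda$, with $q\in\bQ_{\geq0}$, run over the rational one-parameter subgroups of $G$. Put $v_\xi=qv_\lambda$ and $\mu(\cdot,\xi)=q\mu(\cdot,\lambda)$. Write $a_i=\Theta_{D_i}(v)$. By \eqref{eq:mu},
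\[
h:=\inf_\xi J(v_\xi)=\inf_\xi\max_i\big(a_i+\mu(D_i,\xi)\big).
\]
We have $\Theta_B(v_\xi)\le0$ for all $\xi$, because $B$ is GIT-semistable. So Lemma \ref{lem:two} gives $h\geq0$ and $\Theta_B(v)\le\psi h$. It remains to find a GIT-semistable $D$ with $\Theta_D(v)\geq h$.

Consider the open set
\[
\Sigma=\{z\in\bR^k\mid\text{there is $\xi$ with $z_i>\mu(D_i,\xi)$ for all $i$}\}.
\]
It contains the open positive orthant and is stable under multiplication by $\bQ_{>0}$. We claim that it is also stable under addition. Let $\xi$ and $\xi'$ be given. The function $\mu(\cdot,\xi)$ does not change when $\xi$ is conjugated by an element of the parabolic subgroup that preserves its weight filtrations \cite[Proposition 2.7]{MFK94}. Any two parabolic subgroups contain a common maximal torus. So we may assume that $\xi$ and $\xi'$ lie in one torus. On the cocharacter space of a torus, $\mu(D_i,\cdot)$ is a maximum of linear forms. Hence $\mu(D_i,\xi+\xi')\le\mu(D_i,\xi)+\mu(D_i,\xi')$ for all $i$, and the claim follows.

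Thus $\Sigma$ is an open convex cone. By the definition of $h$, it does not contain the point $(h-a_i)_i$. So there is a non-zero $t\in\bR^k$ with $t\cdot z\geq0$ on $\overline\Sigma$ and $\sum t_i(h-a_i)\le0$. All $t_i$ are non-negative, and we normalize $\sum t_i=1$. Then $\sum t_ia_i\geq h$, and $t$ belongs to
\[
Q=\Big\{t\in\bR^k_{\geq0}\ \Big|\ \sum t_i=1,\ \ \sum t_i\,\mu(D_i,\xi)\geq0\text{ for all }\xi\Big\}.
\]

The set $Q$ is a rational polytope. Indeed, fix a maximal torus of $G$ and let $\xi$ range over its rational cocharacters. As $\gamma$ runs over $G$, only finitely many tuples of functions $\xi\mapsto\mu(D_i,\gamma\xi\gamma^{-1})$ occur, because each function is determined by a subset of a finite set of weights. These functions are rational and linear on the cones of a common rational fan. So $Q$ is cut out by finitely many rational inequalities.

We may therefore replace $t$ by a rational point of $Q$ at which $\sum t_ia_i$ is maximal. Put $D=\sum t_iD_i$. By \eqref{eq:mu}, $\mu(D,\xi)=\sum t_i\mu(D_i,\xi)\geq0$ for all $\xi$, so $D$ is GIT-semistable. Moreover $\Theta_D(v)=\sum t_ia_i\geq h$.
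\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(1)]
One direction is Lemma \ref{lem:git}(1). Conversely, let $B$ be GIT-semistable with $\psi\le c_1$. Let $E$ be an lc place of a $\bQ$-complement of $(X,\Delta)$. By Theorem \ref{thm:facts}(4), Proposition \ref{prop:dom} applies to $\ord_E$. Combining it with Proposition \ref{prop:ss}, we get $\Theta_B(E)\le\frac\psi{c_1}\beta(E)$. That is,
\begin{equation}\label{eq:final}
\beta_B(E)\geq(1-\psi/c_1)\,\beta(E)\geq0 .
\end{equation}

Suppose that $(X,\Delta+B)$ is not klt. Let $t\le1$ be the log canonical threshold of $B$ with respect to $(X,\Delta)$, and let $E$ compute it. The divisor $L-tB$ is ample. So $E$ is an lc place of the $\bQ$-complement $tB+\Gamma$ for a general $\Gamma\in|L-tB|_\bQ$. But $\beta_B(E)<A_{X,\Delta+B}(E)\le0$, which contradicts \eqref{eq:final}. Hence $(X,\Delta+B)$ is log Fano.

If $\Gamma$ is a $\bQ$-complement of $(X,\Delta+B)$, then $B+\Gamma$ is one of $(X,\Delta)$. By Theorem \ref{thm:facts}(2), if $\delta(X,\Delta+B)\le1$, then \eqref{eq:final} holds for every $E$ computing this invariant. So $(X,\Delta+B)$ is K-semistable, and \eqref{eq:final} holds for every $E$ with $\beta_B(E)=0$. If $\psi<c_1$, every such $E$ has $\beta(E)=0$, and Lemma \ref{lem:git}(2) completes the proof.
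\end{proof}

\section{Examples}

The first example proves Theorem \ref{thm:B}(2). It uses the compatible divisors of \cite{AZ22}.

\begin{example}
Let $n\geq2$, and let $X$ be the blow-up of $\bP^n$ at a point, with hyperplane class $H$ and exceptional divisor $E$. For $0\le x<1$ put
\[
b(x)=\frac n{n+1}\cdot\frac{1-x^{n+1}}{1-x^n}=\frac{n+\psi_n(x^n)}{n+1}\in(x,1).
\]
From $\vol(H-xE)=1-x^n$ we get $S_{H-xE}(E)=b(x)-x$ and $T_{H-xE}(E)=1-x$.

Fix rational numbers $c,\sigma\in(0,1)$. Put $L=\frac12(H-\sigma E)$ and
\[
a=(1-c)S_L(E)+c\,T_L(E)=\tfrac12\big((1-c)b(\sigma)+c-\sigma\big)\in(0,\tfrac12).
\]
The class $-K_X-(1-a)E-L=(n+\frac12)H-(n-a-\frac\sigma2)E$ is ample. Represent it by $\Gamma=\frac1k\Gamma_k$, where $k\geq2$ and $\Gamma_k$ is smooth and transversal to $E$. Put $\Delta=(1-a)E+\Gamma$. Then $(X,\Delta)$ is log Fano and $-K_X-\Delta\sim_\bQ L$.

We first compute $c_1(X,\Delta)$. Write $D\in|L|_\bQ$ as $eE+D'$ with $e=\ord_E(D)$. The image of $D'$ in $\bP^n$ has degree $\frac12$, and $D'|_E$ has degree at most $\frac12$. So $\Gamma+D'$ has multiplicity at most $1$ at every point outside $E$, and $(\Gamma+D')|_E$ has multiplicity at most $1$ everywhere. By inversion of adjunction, $(X,E+\Gamma+D')$ is lc. Hence for every divisorial $v$,
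\[
A_{X,\Delta}(v)-v(D)\geq\big(a-\ord_E(D)\big)\,v(E).
\]
Apply this to $D=(1-c)D_m+cD''$. Here $D''\in|L|_\bQ$ is arbitrary, and $D_m$ is the average of the divisors $\frac1m\operatorname{div}(s_j)$ over a basis of $H^0(X,mL)$ compatible with $v$ and $\ord_E$. As $m\to\infty$, the number $\ord_E(D)$ tends to a limit that is at most $a$. We obtain
\[
A_{X,\Delta}(v)\geq(1-c)S_L(v)+c\,T_L(v),
\]
with equality for $v=\ord_E$. So $(X,\Delta)$ is K-stable, and $c_1(X,\Delta)=c$ by Remark \ref{rem:stable}.

Now let $\psi_n(\eta_0)>c$, and define $\rho_0$ by $\psi_n(\rho_0^n)=c$. Choose a rational $\rho>\rho_0$ with $\rho^n<\eta_0$ and $\rho<b(\rho_0)=\frac{n+c}{n+1}$. For $\sigma<\rho$ put $B=\frac12(\rho-\sigma)E$. Then $L-B$ is ample and $\eta(B)<\rho^n<\eta_0$. The divisor $B$ is GIT-stable because $\Aut(X,\Delta)$ is finite. As $\sigma\to0$,
\begin{align*}
A_{X,\Delta+B}(E)&=\tfrac12\big((1-c)b(\sigma)+c-\rho\big)\longrightarrow\tfrac12\big(b(\rho_0)-\rho\big)>0,\\
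\beta_B(E)&=\tfrac12\big((1-c)b(\sigma)+c-b(\rho)\big)\longrightarrow\frac{c-\psi_n(\rho^n)}{2(n+1)}<0.
\end{align*}
So for small $\sigma$ the pair $(X,\Delta+B)$ is log Fano and not K-semistable.
\end{example}

The second example proves Theorem \ref{thm:C}(2).

\begin{example}
For an integer $a\geq3$ consider the surface
\[
X_a=\{xy=z^{a-1}(z^{a+1}+w^{a+1})\}\subset\bP(a,a,1,1).
\]
Liu and Petracci \cite{LP20} prove that a surface $xy=g(z,w)$ of degree $2a$ is a K-polystable del Pezzo surface if and only if the binary form $g$ is GIT-polystable. Here all roots of $g$ have multiplicity less than $a$, so $X_a$ is K-polystable. We have $-K_{X_a}=\mO(2)$ and $H^0(-K_{X_a})=\bC[z,w]_2$.

We claim that every member of $|-K_{X_a}|$ is GIT-semistable. The anticanonical map is given by the pencil $[z:w]$. The group $G=\Aut^0(X_a)$ acts on this pencil and fixes its $a+2$ reducible members. So $G$ acts trivially on the pencil, and hence on $|-K_{X_a}|$. All members of $|-K_{X_a}|$ therefore have the same Hilbert--Mumford weights.

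Let $D_0$ be the sum of two general members of the pencil. They meet only at the two base points, where they are distinct lines through the origin in the chart $\bC^2_{z,w}/\mu_a$. So $(X_a,D_0)$ is lc. This gives $\mu(D_0,\lambda)=A_{X_a}(v_\lambda)-v_\lambda(D_0)\geq0$ for all $\lambda$, and the claim follows.

Take $D=\{z^2=0\}$. Let $v$ be the monomial valuation with weights $(\frac{a-1}2,\frac{a-1}2,1)$ in $(x,y,z)$ at the $A_{a-2}$-point $[0:0:0:1]$. Then $A_{X_a}(v)=1$ and $v(D)=2$. The initial form $xy-z^{a-1}w^{a+1}$ of the equation is irreducible. So the monomials $x^iz^jw^k$ and $y^iz^jw^k$ with $ai+j+k=2m$ form a basis of $H^0(-mK_{X_a})$ compatible with $v$. The means of $i/m$ and $j/m$ tend to $\frac2{3a}$ and $\frac23$. Hence
\[
S(v)=\frac{a-1}{3a}+\frac23=1-\frac1{3a},\qquad \beta_{cD}(v)=\frac{1-(3a+1)c}{3a}.
\]
Thus $(X_a,cD)$ is not K-semistable for $c>\frac1{3a+1}$.

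For $n>2$, take $X=X_a\times\bP^{n-2}$ and $D^+=p_1^*D+p_2^*\Pi$, where $\Pi$ is the sum of the coordinate hyperplanes. A product of log Fano pairs is K-semistable (resp.\ K-polystable) if and only if both factors are \cite{Zhu20}. So $X$ is K-polystable, and $(X,cD^+)$ is not K-semistable for $c>\frac1{3a+1}$. For small $c>0$, both $(X_a,cD)$ and $(\bP^{n-2},c\Pi)$ are K-semistable by Theorem \ref{thm:A}. Hence so is $(X,cD^+)$, and $D^+$ is GIT-semistable by Lemma \ref{lem:git}(1).

Taking $l$ times these divisors shows that, for each fixed $n\geq2$ and $l\geq1$, the constant in \cite[Theorem 1.1]{Zho21} cannot be chosen independently of $X$.
\end{example}

\end{document}
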